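\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Geometric progressions modulo powers]{Geometric Progressions Modulo
Powers in Sequences with Bounded Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beiglb\"ock, Bergelson, Hindman and Strauss asked whether every sequence of
positive integers with bounded gaps contains arbitrarily long geometric
progressions. We prove that this is true modulo $k$-th powers, for every $k$.
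Any such sequence has $k$ terms of the form $ar^{t}b_{t}^{k}$, $0\le t<k$,
where $r>1$ is squarefree and coprime to $a$. The $k$-free parts of its terms
therefore contain a geometric progression of the greatest possible length. The
main tool is a Kakeya-type construction for functions of bounded degree on a
discrete cube. We also find arbitrarily long exact geometric progressions in
the product set of any sequence with bounded gaps, and in the sequence itself
when its subword complexity is $\exp(N^{o(1)})$. The question in its original
form remains open.
\end{abstract}
\maketitle

\section*{Introduction}

By a $k$-GP we mean a sequence $(a,ar,\ldots,ar^{k-1})$ of positive integers
with rational ratio $r\ne1$. All the progressions found in this paper have
integer ratio. Write $[L]=\{1,\ldots,L\}$. A set $S\subseteq\N$ is
\emph{$L$-syndetic} if it meets every block of $L$ consecutive positive
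integers, and \emph{syndetic} if this holds for some $L$.

The study of dense sets without geometric progressions goes back to Rankin
\cite{Rankin}. The basic example is the set of $k$-free integers, those
divisible by no $k$-th power of a prime. For $k\ge2$ it has positive density
and contains no $(k+1)$-GP, but its gaps are unbounded. Beiglb\"ock,
Bergelson, Hindman and Strauss \cite{BBHS} asked whether unbounded gaps are
unavoidable.

\begin{problem*}
Does every syndetic set contain a $k$-GP for every $k$?
\end{problem*}

Toward a negative answer, He \cite{He} constructed a sequence with no $6$-GP
and gaps $\exp(O(\log x/\log\log x))$ up to $x$. McNew \cite{McNew} improved
this to a sequence with no $3$-GP and gaps $\exp(O(\sqrt{\log x}))$.

Toward a positive answer, He \cite{He} checked by computer that $2$-syndetic
sets contain a $3$-GP, and Patil \cite{Patil} proved that they contain
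infinitely many pairs with square ratio. Glasscock, Koutsogiannis and Richter
\cite{GKR} found arbitrarily long geometric progressions in the return-time
sets of a residual set of points of any minimal dynamical system, and in
translates of $\mathrm{IP}_r^*$ sets. For an arbitrary syndetic set the
Problem is open already for $k=3$; see the recent paper of Richter and
Ter\"av\"ainen \cite{RT}, who settle the analogous question for the shifted
primes.

Our main theorem applies to all syndetic sets and all lengths. It answers the
Problem affirmatively in each of the groups $\Q^{\times}/(\Q^{\times})^{k}$.
The \emph{$k$-free part} of $n$ is the integer obtained by reducing all the
exponents in the factorization of $n$ modulo $k$.

\begin{thm}\label{thm:main}
Let $S$ be syndetic, $k\ge2$ and $\varepsilon>0$. There are coprime positive
integers $a$ and $r$, with $r>1$ squarefree, and positive integers
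$b_0,\ldots,b_{k-1}$ with $\max_t b_t<(1+\varepsilon)\min_t b_t$, such that
\[
ab_0^{k},\quad arb_1^{k},\quad ar^2b_2^{k},\quad\ldots,\quad
ar^{k-1}b_{k-1}^{k}
\]
all belong to $S$. In particular, the $k$-free parts of the elements of $S$
contain a $k$-GP.
\end{thm}

The length in the last statement is best possible, as the $k$-free integers
contain no $(k+1)$-GP. For $k\ge3$ the squarefree integers show that positive
density would not be enough.

We do not know how to make the $b_t$ equal, so we do not settle the Problem
itself. We do obtain exact progressions in two situations. By
Proposition~\ref{prop:product}, the product set $S\cdot S$ of any syndetic set
contains a $k$-GP for every $k$. By Proposition~\ref{prop:complexity}, so does
$S$ itself if its indicator sequence has only $\exp(N^{o(1)})$ subwords of
length $N$.

To prove Theorem~\ref{thm:main}, observe that if $d\mid W$, then $S$ contains
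one of the $L$ consecutive integers $(W+id)/d$, $i\in[L]$. We arrange a large
family of arithmetic progressions $(W+id)_{i\in[L]}$ so that a typical term is
shared by many of them. Then $S$ contains many quotients of a single integer.
The difficulty is to make the progressions overlap while prescribing their
differences modulo $k$-th powers and keeping the conditions $d\mid W$
compatible. The next section provides the overlaps, and the one after it deals
with the arithmetic.

The passage from overlapping progressions to progressions of multiples by the
Chinese Remainder Theorem comes from the work of Ruzsa \cite{Ruzsa} and of
Green and Ruzsa \cite{GR} on a problem of Erd\H{o}s and Selfridge and its
relation to the arithmetic Kakeya conjecture. Our induction trades one degree
for many more directions, as do the proofs of the polynomial Hales--Jewett
theorem \cite{BL,Walters}.

\section*{Splitting Functions of Bounded Degree}

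Let $A$ and $H$ be nonempty finite sets. A function $A^H\to\Z$ has
\emph{degree at most $k$} if it is a sum of integer-valued functions, each
depending on at most $k$ coordinates. A product of functions of degrees at
most $k$ and $k'$ has degree at most $k+k'$.

\begin{defn}\label{def:lines}
Let $I$ be a nonempty finite set. A \emph{line system over $A$ with types $I$}
consists of a finite set $H$ and maps $\eta_i:A^H\to H$ for $i\in I$, such that
\begin{enumerate}
\item the images $H_i$ of the maps $\eta_i$ are pairwise disjoint;
\item if $y'$ agrees with $y$ outside the coordinate $\eta_i(y)$, then
$\eta_i(y')=\eta_i(y)$.
\end{enumerate}
The $|A|$ points $y'$ in (2) form the \emph{$i$-line} through $y$. A function
$A^H\to\Z$ is \emph{$i$-pure} if it is constant on every $j$-line with $j\ne i$.
It \emph{splits} if it equals $\sum_{i\in I}f_i$ with each $f_i$ $i$-pure.
\end{defn}

By (2), the $i$-lines partition $A^H$ for each $i$. The functions that split
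form a group under addition. Note that the direction of an $i$-line is allowed
to depend on its position.

\begin{lem}\label{lem:split}
For all $A$, $I$ and $k\ge0$, there is a line system over $A$ with types $I$ in
which every function of degree at most $k$ splits.
\end{lem}

\begin{proof}
We induct on $k$, and for fixed $k$ on $|I|$. If $k=0$ or $|I|=1$, take $H=I$
and $\eta_i(y)=i$. This works because constants are pure, and because every
function is pure when there is only one type.

Otherwise fix $\ell\in I$. The inner induction gives a line system
$(\eta'_i)$ on $Y'=A^{H'}$, with types $I\setminus\{\ell\}$, in which functions
of degree at most $k$ split. The outer induction gives a line system
$(\eta''_w)_{w\in Y'}$ on $Y''=A^{H''}$, \emph{whose set of types is $Y'$}, in
which functions of degree at most $k-1$ split. Let $H$ be the disjoint union
of $H'$ and $H''$. For $(x,v)\in Y'\times Y''=A^H$ put
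\[
\eta_i(x,v)=\eta'_i(x)\quad(i\ne\ell),\qquad \eta_\ell(x,v)=\eta''_x(v).
\]
This is a line system. On an $i$-line with $i\neq\ell$, the point $v$ is fixed
and $x$ runs over an $i$-line of $Y'$. On an $\ell$-line, $x$ is fixed and $v$
runs over an $x$-line of $Y''$. In particular, every function of $v$ alone is
$\ell$-pure.

A function of degree at most $k$ is an integer combination of indicator
functions of sets given by prescribing at most $k$ coordinates. If all of these
coordinates lie in $H''$, the indicator is $\ell$-pure. If not, it has the form
$\phi(x)\psi(v)$, where $\phi$ has degree at most $k$ and $\psi$ has degree at
most $k-1$. Choose splittings $\phi=\sum_{i\ne\ell}\phi_i$ and
$\psi=\sum_{w\in Y'}\psi_w$. It suffices to split each product
$\phi(x)\psi_w(v)$, and we claim that
\[
\phi(x)\psi_w(v)=\phi(w)\psi_w(v)
+\sum_{i\ne\ell}\bigl(\phi_i(x)-\phi_i(w)\bigr)\psi_w(v)
\]
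is a splitting. The first term is $\ell$-pure. The term indexed by $i$ is
constant on $j$-lines for $j\notin\{i,\ell\}$, since both its factors are. It
is also constant on every $\ell$-line: if $x\ne w$, then $\psi_w$ is constant
on $x$-lines, and if $x=w$, then the first factor vanishes. Hence this term is
$i$-pure.
\end{proof}

A splitting of $f$ yields heavily overlapping arithmetic progressions whose
differences are the values of $f$.

\begin{cor}\label{cor:kakeya}
Suppose that $f$ splits in a line system with types $[L]$. There are functions
$V_1,\ldots,V_L:A^H\to\Z$ such that $V_i$ is constant on $i$-lines and
$V_i-V_j=(i-j)f$ for all $i,j$.
\end{cor}

\begin{proof}
Given a splitting $f=\sum_h f_h$, take $V_i=\sum_{h\in[L]}(i-h)f_h$. The only
$f_h$ that can vary on an $i$-line is $f_i$, and its coefficient is zero.
\end{proof}

\section*{The Family of Blocks}

Fix $L\ge1$, $k\ge2$ and $\varepsilon>0$. In this section we construct a finite
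family of blocks of $L$ consecutive integers, without reference to $S$.

A \emph{combinatorial line} in $\{0,\ldots,k-1\}^m$ is a set of $k$ points
obtained by fixing some coordinates and giving all the others, of which there
must be at least one, a common value $t\in\{0,\ldots,k-1\}$. We need the
density Hales--Jewett theorem of Furstenberg and Katznelson.

\begin{thm}[\cite{FK}]\label{thm:dhj}
For every $k\ge2$ and $\delta>0$ there is an $m$ such that every subset of
$\{0,\ldots,k-1\}^m$ with at least $\delta k^m$ elements contains a
combinatorial line.
\end{thm}

Take $m$ corresponding to $\delta=1/(4L)$. Put $\Omega=\{0,\ldots,k-1\}^m$,
regarded as a group under addition modulo $k$, and put $B=|\Omega|^L$.

\begin{lem}\label{lem:primes}
There is an infinite set of primes greater than $B$ such that, for any two
distinct members $p$ and $q$, the prime $q$ is a $k$-th power modulo $p^k$.
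\end{lem}

\begin{proof}
Suppose $q_1,\ldots,q_s$ have been chosen, and let $F$ be a number field
containing $q_1^{1/k},\ldots,q_s^{1/k}$ and a root of unity of order
$(q_1\cdots q_s)^k$. Infinitely many primes split completely in $F$. Let $p$ be
one that exceeds $B$ and all the $q_j$. Then $p\equiv1\pmod{q_j^k}$, and each
$q_j$ is a $k$-th power modulo $p$. Since $p>B\ge k$, Hensel's lemma shows that
$q_j$ is a $k$-th power modulo $p^k$.
\end{proof}

Choose distinct primes $p_{i,s}$, for $i\in[L]$ and $s\in[m]$, from this set.
For $e\in\Omega$ write
\[
P_i(e)=\prod_{s=1}^m p_{i,s}^{e_s},\qquad
R_i=\prod_{s=1}^m p_{i,s}^{k-1},\qquad
Q_i=\prod_{s=1}^m p_{i,s}^{k},\qquad Q=\prod_{i=1}^LQ_i .
\]
Thus $P_i(e)\mid R_i\mid Q_i$. For $\omega=(\omega_1,\ldots,\omega_L)\in\Omega^L$
let $P(\omega)=\prod_iP_i(\omega_i)$. By Lemma~\ref{lem:primes} and the Chinese
Remainder Theorem, we can choose a positive integer $\lambda(\omega)$ with
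\begin{equation}\label{eq:lambda}
\lambda(\omega)\equiv1\pmod{B!},\qquad
\lambda(\omega)^k\prod_{j\ne i}P_j(\omega_j)\equiv1\pmod{Q_i}
\quad\text{for all }i\in[L].
\end{equation}
Let $N$ be the largest of all the integers $P(\omega)$ and $\lambda(\omega)$.

Apply Lemma~\ref{lem:split} with $A=\Omega\times[N]^2$, types $[L]$ and degree
$k+1$, and let $Y=A^H$. As $|H|\ge L$, we have $|Y|\ge B$ and $|Y|>N$. If the
coordinates of $y\in Y$ are $(\alpha_h,\beta_h)\in\Omega\times[N]^2$, set
\[
\omega_i(y)=\sum_{h\in H_i}\alpha_h\in\Omega,\qquad
\tau(y)=(\tau_1(y),\tau_2(y))=\sum_{h\in H}\beta_h\in\Z^2.
\]
Write $P(y)$ and $\lambda(y)$ for the values of $P$ and $\lambda$ at
$(\omega_1(y),\ldots,\omega_L(y))$. These two functions need not have small
degree. We therefore cut $Y$ into pieces on which they agree with functions of
degree one.

\begin{defn}\label{def:cells}
The \emph{level} of $y\in Y$ is $c(y)=\tau(y)-(P(y),\lambda(y))\in\Z^2$. An
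\emph{$i$-cell} is a nonempty intersection of an $i$-line with a level set of
$c$. The \emph{components} of $Y$ are the classes of the smallest equivalence
relation under which any two points of a cell, of any type, are equivalent.
\end{defn}

The cells are still large on average.

\begin{lem}\label{lem:cells}
On each $i$-cell, $\omega_i$ is injective and $\omega_j$ is constant for
$j\ne i$. There are at most $4|Y|/|\Omega|$ $i$-cells.
\end{lem}

\begin{proof}
On an $i$-line only one coordinate $h\in H_i$ varies, so $\omega_j$ is constant
for $j\ne i$. On this line the value of $\omega_i$ determines $\alpha_h$, $P$
and $\lambda$, and the level then determines $\beta_h$. This proves the first
claim.

On an $i$-line, $\tau$ ranges over a translate of $[N]^2$, while
$(P,\lambda)\in[N]^2$. Hence $c$ takes at most $4N^2$ values there. The number
of $i$-lines is $|Y|/(|\Omega|N^2)$, and the second claim follows.
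\end{proof}

Next we perturb the values $\lambda(y)$ to make them pairwise coprime. Let
$g:Y\to\Z$ be an injective function of degree at most one, obtained for
instance by reading $y$ as a numeral in base $|A|$. Put $M=Q\cdot|Y|!$.

\begin{lem}\label{lem:coprime}
There are arbitrarily large multiples $z$ of $Q$ for which the integers
\[
u(y)=\lambda(y)+Mg(y)+z\qquad(y\in Y)
\]
are pairwise coprime and coprime to $Q$.
\end{lem}

\begin{proof}
The differences $u(y)-u(y')$ for $y\ne y'$ do not depend on $z$, and are
nonzero because $M>N$. We take $z\equiv0\pmod{Q\cdot B!}$. Then
$u(y)\equiv\lambda(y)\pmod{Q\cdot B!}$, so $u(y)$ is coprime to $Q\cdot B!$ by
\eqref{eq:lambda}.

Let $p\nmid Q\cdot B!$ be one of the finitely many remaining primes that divide
a difference. The integers $\lambda(y)+Mg(y)$ occupy fewer than $p$ classes
modulo $p$. This is clear if $p>|Y|$. If $p\le|Y|$, it holds because $p\mid M$
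and $\lambda$ takes at most $B<p$ values. We may therefore prescribe $z$ modulo
$p$ so that $p$ divides no $u(y)$. All these congruences can be satisfied at
once, and then no prime divides two of the $u(y)$.
\end{proof}

Fix such a $z$, large enough that all $u(y)$ are positive and
$\max u<(1+\varepsilon)\min u$. The differences of our progressions will be
\[
d(y)=P(y)\,u(y)^k .
\]
Since $u(y)\equiv\lambda(y)\pmod Q$, it follows from \eqref{eq:lambda} that
\begin{equation}\label{eq:d}
d(y)\equiv P_i(\omega_i(y))\pmod{Q_i}\qquad\text{for all }i\in[L].
\end{equation}

\section*{Proof of the Main Theorem}

We keep the notation of the previous section. The following lemma supplies the
blocks.

\begin{lem}\label{lem:main}
There are functions $W_1,\ldots,W_L:Y\to\N$ such that
\begin{enumerate}
\item $W_i$ is constant on every $i$-cell;
\item for every $y$, the numbers $W_1(y)/d(y),\ldots,W_L(y)/d(y)$ are $L$
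consecutive integers;
\item $W_i(y)\equiv R_i\pmod{Q_i}$ for all $i$ and $y$.
\end{enumerate}
\end{lem}

\begin{proof}
On the level set $c(y)=(c_1,c_2)$, the function $d$ agrees with
\[
(\tau_1-c_1)(\tau_2-c_2+Mg+z)^k .
\]
This function has degree at most $k+1$ on $Y$, so it splits. Apply
Corollary~\ref{cor:kakeya} to it, and restrict the resulting functions to the
level set. Doing this for every level, we obtain $V_1,\ldots,V_L:Y\to\Z$ such
that $V_i$ is constant on $i$-cells and
\begin{equation}\label{eq:V}
V_i(y)=V_j(y)+(i-j)d(y)\qquad\text{for all }i,j,y.
\end{equation}

We claim that $V_i$ is constant modulo $Q_i$ on each component. It is constant
on $i$-cells. On a $j$-cell with $j\ne i$, both $V_j$ and $\omega_i$ are
constant, so \eqref{eq:d} and \eqref{eq:V} show that $V_i$ is constant modulo
$Q_i$. This proves the claim.

Fix a component $Z$. The moduli $Q_i$ and $u(y)^k$ are pairwise coprime by
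Lemma~\ref{lem:coprime}. By the claim and the Chinese Remainder Theorem, there
is an integer $X$ such that, for all $y\in Z$ and $i\in[L]$,
\[
X+V_i(y)\equiv R_i\pmod{Q_i},\qquad X+V_1(y)\equiv0\pmod{u(y)^k}.
\]
Take $X$ large enough that $W_i=X+V_i$ is positive on $Z$ for every $i$. Doing
this on each component defines $W_i$ on $Y$. Statement (3) holds by
construction, and (1) holds because every cell lies in one component.

Finally, $d(y)$ is the product of the pairwise coprime integers $u(y)^k$ and
$P_i(\omega_i(y))$, $i\in[L]$. The first divides $W_1(y)$, and
$P_i(\omega_i(y))$ divides $W_i(y)$. By \eqref{eq:V} the $W_i(y)$ are all
congruent modulo $d(y)$, so all are divisible by $d(y)$. Now (2) follows from
\eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be $L$-syndetic. By Lemma~\ref{lem:main}(2), for each $y\in Y$ we can
choose an $i\in[L]$ with $W_i(y)/d(y)\in S$. Assign to $y$ the pair consisting
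of this $i$ and the $i$-cell of $y$. By Lemma~\ref{lem:cells} there are at most
$4L|Y|/|\Omega|$ such pairs. Hence some pair $(i,C)$ is assigned to at least
$|\Omega|/(4L)$ points.

The values of $\omega_i$ at these points are distinct, so by
Theorem~\ref{thm:dhj} they contain a combinatorial line. Let
$D\subseteq[m]$ be its nonempty set of varying coordinates. For $0\le t<k$, let
$y_t\in C$ be the point corresponding to the value $k-1-t$ on $D$. Put
$r=\prod_{s\in D}p_{i,s}$, which is squarefree and greater than $1$. As
$\omega_j$ is constant on $C$ for $j\ne i$, we have $P(y_t)=P(y_0)/r^t$.

Let $W$ be the value of $W_i$ on $C$, and set
\[
U=\prod_{t=0}^{k-1}u(y_t),\qquad a=\frac{W}{P(y_0)U^k},\qquad
b_t=\frac{U}{u(y_t)}.
\]
The integers $P(y_0),u(y_0)^k,\ldots,u(y_{k-1})^k$ are pairwise coprime and
divide $W$, so $a$ is an integer. For every $t$,
\[
ar^tb_t^k=\frac{W}{P(y_t)u(y_t)^k}=\frac{W_i(y_t)}{d(y_t)}\in S .
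\]
Our choice of $z$ gives $\max b_t<(1+\varepsilon)\min b_t$. Each prime factor
of $r$ occurs to the exact power $k-1$ in $P(y_0)$, and also in $W$ by
Lemma~\ref{lem:main}(3). Thus $a$ is coprime to $r$. It follows that the
$k$-free part of $ar^tb_t^k$ is $r^t$ times the $k$-free part of $a$.
\end{proof}

\section*{Exact Geometric Progressions}

The two results of this section are independent of the construction above.
They rest on Szemer\'edi's theorem \cite{Szemeredi}: for all $k$ and $\delta>0$
there is a $J$ such that every subset of $[J]$ with at least $\delta J$
elements contains a $k$-term arithmetic progression.

Given a sequence $N_j\to\infty$ and a bounded $f:\N\to\mathbb{R}$, write
\[
\E f=\E_n f(n)=\lim_j\frac1{\log N_j}\sum_{n\le N_j}\frac{f(n)}n,
\]
where the limit is taken along a fixed nonprincipal ultrafilter, and write
$\mu(E)=\E 1_E$. The functional $\E$ is positive and linear, and
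\[
\E1=1,\qquad \E_nf(n+1)=\E f,\qquad \E_n1_{q\mid n}f(n)=\tfrac1q\,\E_nf(qn).
\]
In particular, every residue class modulo $q$ has measure $1/q$. For a finite
nonempty set of primes $\cP$, let $\sigma(\cP)=\sum_{q\in\cP}1/q$. We need a
well-known form of the Tur\'an--Kubilius inequality; compare \cite{BR}.

\begin{lem}\label{lem:tk}
For every $E\subseteq\N$,
\[
\Bigl|\mu(E)-\frac1{\sigma(\cP)}\sum_{q\in\cP}\frac{\E_n1_E(qn)}q\Bigr|
\le\sigma(\cP)^{-1/2}.
\]
\end{lem}

\begin{proof}
The function $w(n)=\sigma(\cP)^{-1}\sum_{q\in\cP}1_{q\mid n}$ has mean $1$ and
variance at most $1/\sigma(\cP)$. The left side equals $|\E((1-w)1_E)|$, so the
Cauchy--Schwarz inequality gives the bound.
\end{proof}

A product of two squarefree integers is cubefree, so the product set of a set
of positive density need not contain a $4$-GP. Bounded gaps in one factor
change this.

\begin{prop}\label{prop:product}
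Let $S$ be syndetic, and let $S'\subseteq\N$ have positive upper logarithmic
density. Then $S\cdot S'$ contains a $k$-GP with integer ratio for every $k$.
In particular, so does $S\cdot S$.
\end{prop}

\begin{proof}
Let $S$ be $L$-syndetic, and choose the $N_j$ so that $\delta=\mu(S')>0$. Take
$J$ from Szemer\'edi's theorem for the density $\delta/(8L^2)$. Fix distinct
primes $p_1,\ldots,p_L>L$, and now let $Q=(p_1\cdots p_L)^{J+1}$. For
$t\in[J]$, let $C_t$ be the class modulo $Q$ defined by
\[
n+i\equiv p_i^t\pmod{p_i^{J+1}}\qquad\text{for all }i\in[L].
\]
Since $S$ is $L$-syndetic, $\mu(S\cap(C_t+i))\ge1/(LQ)$ for some $i\in[L]$. One
value of $i$ serves for all $t$ in a set $T\subseteq[J]$ with $|T|\ge J/L$.
Write $p=p_i$.

Let $t\in T$. The integers $w$ with $p^tw\in C_t+i$ lie in $p^t$ reduced classes
modulo $Q$, and those for which also $p^tw\in S$ have measure at least
$p^t/(LQ)$. So there is a reduced class $c_t$ for which the set
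\[
E_t=\{w\equiv c_t\ (\mathrm{mod}\ Q):p^tw\in S\}
\]
has $\mu(E_t)\ge1/(LQ)$. By Dirichlet's theorem there is a finite set $\cP_t$
of primes in the class $c_t$ with
$\sigma(\cP_t)>\max(4L^2Q^2,16L/\delta^2)$. Define
\[
\cP_t(n)=\{q\in\cP_t:qn\in E_t\},\qquad
\rho_t(n)=\frac1{\sigma(\cP_t)}\sum_{q\in\cP_t(n)}\frac1q\in[0,1].
\]
Lemma~\ref{lem:tk} gives $\E\rho_t>1/(2LQ)$, and $\rho_t(n)=0$ unless
$n\equiv1\pmod Q$. Hence there is an $n$ with
$\sum_{t\in T}\rho_t(n)\ge|T|/(2L)$. For this $n$, the set $T'$ of those
$t\in T$ with $\rho_t(n)\ge1/(4L)$ has at least $|T|/(4L)\ge J/(4L^2)$
elements.

For $t\in T'$ we have $\sigma(\cP_t(n))>4/\delta^2$. Applying
Lemma~\ref{lem:tk} to the primes $\cP_t(n)$ and the set
$F_t=\cP_t(n)\cdot S'$, we get $\mu(F_t)>\delta/2$. Therefore some $n'$ lies in
$F_t$ for at least $\delta J/(8L^2)$ values of $t$. For each of them there is a
$q\in\cP_t(n)$ with $n'/q\in S'$, and then
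\[
nn'p^t=(p^tqn)(n'/q)\in S\cdot S'.
\]
These values of $t$ contain a $k$-term arithmetic progression.
\end{proof}

The \emph{complexity} $\kappa_S(N)$ of $S$ is the number of distinct sets
$(S-n)\cap[N]$, $n\in\N$.

\begin{prop}\label{prop:complexity}
For all $k$ and $L$ there is a $\gamma>0$ with the following property. If $S$
is $L$-syndetic and contains no $k$-GP with integer ratio, then
$\kappa_S(N)\ge\exp(N^{\gamma})$ for all sufficiently large $N$.
\end{prop}

\begin{proof}
Put $\theta=1/(8L)$, and take $J$ from Szemer\'edi's theorem for the density
$\theta^2/2$. For every prime $p$ and every $n$, fewer than $\theta^2J/2$ of
the integers $pn,\ldots,p^Jn$ lie in $S$. Averaging over $n$, we find a power
$q_p\in\{p,\ldots,p^J\}$ with
\begin{equation}\label{eq:drop}
\mu(S\cap q_p\N)\le\frac{\theta^2}{2q_p}.
\end{equation}

Let $N$ be large, write $S_n=(S-n)\cap[N]$, and consider the primes
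$p\le N^{1/J}$. Let $K$ be their number. Call a class modulo $q_p$ \emph{heavy}
for $F\subseteq[N]$ if it contains more than $2\theta N/q_p$ elements of $F$.
Each $S_n$ has at least $N/(2L)=4\theta N$ elements, and at most $2\theta N$ of
them lie in classes that are not heavy. A class has at most $2N/q_p$ elements
in $[N]$. Hence at least $\theta q_p$ classes are heavy for $S_n$.

By \eqref{eq:drop}, the number of elements of $S_n$ congruent to $-n$ modulo
$q_p$ has mean at most $\theta^2N/(2q_p)$. By Markov's inequality, the set of
$n$ for which this class is heavy for $S_n$ has measure at most $\theta/4$. Let
$G(F)$ be the set of $n$ such that $-n\bmod q_p$ is heavy for $F$ for at most
$\theta K/2$ of our primes. A second use of Markov's inequality gives
\[
\mu\{n:n\in G(S_n)\}\ge\tfrac12 .
\]

Now fix one of the $\kappa_S(N)$ possible values $F$ of $S_n$. The $K$ events
that $-n\bmod q_p$ is heavy for $F$ are independent by the Chinese Remainder
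Theorem, and each has measure at least $\theta$. Hoeffding's inequality gives
$\mu(G(F))\le\exp(-\theta^2K/2)$. Summing over $F$, we obtain
\[
\kappa_S(N)\ge\tfrac12\exp(\theta^2K/2).
\]
Since $K\gg N^{1/J}/\log N$, we may take $\gamma=1/(2J)$.
\end{proof}

Automatic and morphic sequences have complexity $O(N^2)$; see
\cite[Chapter~10]{AS}. The Problem therefore has an affirmative answer for
every syndetic set whose indicator sequence is automatic or morphic. More
generally it has one for every syndetic set coded by a point of a subshift of
polynomial complexity, with no exceptional set of points.

\section*{Closing Remarks and Open Questions}

The family of blocks in Lemma~\ref{lem:main} depends only on $L$, $k$ and
$\varepsilon$. The configuration in Theorem~\ref{thm:main} can therefore be
found below a bound depending only on these parameters. The double induction
in Lemma~\ref{lem:split} makes this bound enormous, and it would be interesting
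to know its true size, even for $k=3$.

The factors $b_t^k$ are essential to our argument. Moving within a cell of one
type changes $P$, and this would disturb the divisibility conditions at the
primes belonging to the other types. The factor $u(y)^k$ undoes the
disturbance through \eqref{eq:d}. Its own prime factors cause no new conflicts
because they occur in only one block. In an exact progression of length at
least three, every prime of the ratio must occur to three different powers, and
we see no way to confine such a prime to one block. The smallest instance of
this difficulty seems to be the following.

\begin{problem*}
Does every syndetic set contain a pair $\{xy,xy^2\}$ with integers $x\ge1$ and
$y\ge2$?
\end{problem*}

A negative answer would give a syndetic set with no $3$-GP of integer ratio.

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences: Theory,
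Applications, Generalizations}, Cambridge University Press, 2003.

\bibitem{BBHS} M. Beiglb\"ock, V. Bergelson, N. Hindman and D. Strauss,
Multiplicative structures in additively large sets, \emph{J. Combin. Theory
Ser. A} 113 (2006), 1219--1242.

\bibitem{BL} V. Bergelson and A. Leibman, Set-polynomials and polynomial
extension of the Hales--Jewett theorem, \emph{Ann. of Math.} 150 (1999),
33--75.

\bibitem{BR} V. Bergelson and F. K. Richter, Dynamical generalizations of the
prime number theorem and disjointness of additive and multiplicative semigroup
actions, \emph{Duke Math. J.} 171 (2022), 3133--3200.

\bibitem{FK} H. Furstenberg and Y. Katznelson, A density version of the
Hales--Jewett theorem, \emph{J. Anal. Math.} 57 (1991), 64--119.

\bibitem{GKR} D. Glasscock, A. Koutsogiannis and F. K. Richter, Multiplicative
combinatorial properties of return time sets in minimal dynamical systems,
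\emph{Discrete Contin. Dyn. Syst.} 39 (2019), 5891--5921.

\bibitem{GR} B. Green and I. Z. Ruzsa, On the arithmetic Kakeya conjecture of
Katz and Tao, \emph{Period. Math. Hungar.} 78 (2019), 135--151.

\bibitem{He} X. He, Geometric progression-free sequences with small gaps,
arXiv:1501.04121.

\bibitem{McNew} N. McNew, Primitive and geometric-progression-free sets without
large gaps, \emph{Acta Arith.} 192 (2020), 95--104.

\bibitem{Patil} B. R. Patil, Geometric progressions in syndetic sets,
\emph{Arch. Math. (Basel)} 113 (2019), 157--168.

\bibitem{Rankin} R. A. Rankin, Sets of integers containing not more than a
given number of terms in arithmetical progression, \emph{Proc. Roy. Soc.
Edinburgh Sect. A} 65 (1960/61), 332--344.

\bibitem{RT} F. Richter and J. Ter\"av\"ainen, Arbitrarily long geometric
progressions in the shifted primes, arXiv:2612.29402.

\bibitem{Ruzsa} I. Z. Ruzsa, Few multiples of many primes, \emph{Studia Sci.
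Math. Hungar.} 30 (1995), 123--125.

\bibitem{Szemeredi} E. Szemer\'edi, On sets of integers containing no $k$
elements in arithmetic progression, \emph{Acta Arith.} 27 (1975), 199--245.

\bibitem{Walters} M. Walters, Combinatorial proofs of the polynomial van der
Waerden theorem and the polynomial Hales--Jewett theorem, \emph{J. London
Math. Soc.} 61 (2000), 1--12.

\end{thebibliography}

\end{document}
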